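\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lea}{\lessapprox}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\cond}{\operatorname{cond}}
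\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}

\title[A power saving for primes in progressions to large moduli]{A power saving for primes in arithmetic progressions to moduli up to $x^{5/8-\eps}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the primes up to $x$ are equidistributed in arithmetic progressions against triply-well-factorable weights of level $x^{5/8-\eps}$, with the error term $x^{1-\eps/10+o(1)}$, uniformly for residues $0<|a|\le x^{5/8}$. We also save a power of $x$ for the upper-bound linear sieve weights of level $x^{3/5-\eps}$. This strengthens a theorem of Pascadi, which has the same levels, a fixed residue, and a saving of a power of $\log x$. In place of the spectral theory of automorphic forms, we use a Farey dissection and Young's large sieve for rational numbers. The recent zero-free half-plane for Dirichlet $L$-functions is needed only for characters of small conductor.
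\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For coprime integers $a$ and $q\ge1$, let $\pi(x;q,a)$ count the primes $p\le x$ with $p\equiv a\pmod q$, and put
\[
E(x;q,a):=\pi(x;q,a)-\frac{\pi(x)}{\varphi(q)}.
\]
The Bombieri--Vinogradov theorem bounds the sum of $|E(x;q,a)|$ over $q\le x^{1/2-\eps}$ by $O(x(\log x)^{-A})$, for every $A$. The Elliott--Halberstam conjecture predicts the same for $q\le x^{1-\eps}$, and one expects the true saving to be a power of $x$. Even the Generalized Riemann Hypothesis is not known to give such a bound past $x^{1/2}$.

Larger moduli become accessible when the absolute values are replaced by weights which factor. Bombieri--Friedlander--Iwaniec \cite{BFI} reached $x^{4/7-\eps}$ for well-factorable weights, and Maynard \cite{Ma} reached $x^{3/5-\eps}$ for the following smaller class.

\begin{definition}[Triply-well-factorable weights \cite{Ma}]
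A sequence $(\lambda_q)$ is \emph{triply-well-factorable of level $Q$} if, whenever $Q=Q_1Q_2Q_3$ with $Q_i\ge1$, it is a Dirichlet convolution of three $1$-bounded sequences supported on $[1,Q_1]$, $[1,Q_2]$ and $[1,Q_3]$.
\end{definition}

Lichtman \cite{Li} raised Maynard's exponent to $\frac{66}{107}$. Pascadi \cite[Theorem 1.3]{Pa} then proved that for fixed $a\neq0$,
\begin{equation}\label{eq:old}
\sum_{\substack{q\le Q\\(q,a)=1}}\lambda_qE(x;q,a)\ll_{\eps,A,a}\frac{x}{(\log x)^A}
\end{equation}
holds for triply-well-factorable weights of level $Q\le x^{5/8-\eps}$, and for Iwaniec's upper-bound linear sieve weights \cite{Iw} of level $Q\le x^{3/5-\eps}$. To our knowledge this is still the strongest result for these weights; see \cite{Ya} for a recent variant and applications.

Our aim is to replace the right-hand side of \eqref{eq:old} by $x^{1-\delta}$. One obstruction, the possibility of zeros near $\operatorname{Re}s=1$, was removed by the recent proof of the quasi-Riemann hypothesis \cite{OAI}. It remains to save a power from the characters of large conductor. The convolution estimates in \cite{Ma,Pa} are not of this strength, since they assume rough coefficients and discard several ranges at thresholds of size $x^{o(1)}$. We prove the following.

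\begin{theorem}[Primes in APs to large moduli, with a power saving]\label{thm:main}
Let $0<\eps\le\frac1{20}$, $x\ge2$, and let $a$ be an integer with $0<|a|\le x^{5/8}$. Assume one of the following.
\begin{itemize}
\item[$(i)$] $Q\le x^{5/8-\eps}$, $(\lambda_q)$ is triply-well-factorable of level $Q$, and $\delta=\eps/10$.
\item[$(ii)$] $\eps\le10^{-4}$, $Q\le x^{3/5-\eps}$, $(\lambda_q)$ are the upper-bound well-factorable linear sieve weights of level $Q$ (see Section~\ref{sec:linear}), and $\delta=\eps/1000$.
\item[$(iii)$] $Q=x^{5/8-\eps}$, $\delta=\eps/25$, and $\lambda_q=\sum_{d\ell=q}\gamma_dv_\ell$. Here $(\gamma_d)$ is $1$-bounded and supported on the $x^\delta$-smooth $d\le x^{3/8}$, and $(v_\ell)$ is $1$-bounded and supported on $\ell\le x^{1/4-\eps}$.
\end{itemize}
Then, uniformly in $a$ and in $2\le y\le x$,
\[
\sum_{\substack{q\le Q\\(q,a)=1}}\lambda_qE(y;q,a)\ll x^{1-\delta+o(1)}.
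\]
\end{theorem}

Parts $(i)$ and $(ii)$ contain the two parts of Pascadi's theorem. Part $(iii)$ allows absolute values in the sum over $d$. Lichtman \cite{Li} also treats residues of polynomial size, with a level that decreases as $|a|$ grows, and a remark in \cite{Pa} anticipates that the exponent $\frac58$ should persist for larger residues.

Taking the difference of two values of $y$ gives a statement which is out of reach of \eqref{eq:old}.

\begin{corollary}[Short intervals]
In the setting of Theorem~\ref{thm:main}, for $x^{1-\delta/2}\le H\le x-2$, one has
\[
\sum_{\substack{q\le Q\\(q,a)=1}}\lambda_q\big(E(x;q,a)-E(x-H;q,a)\big)\ll Hx^{-\delta/3}.
\]
\end{corollary}

Almost all of our work goes into a result which uses no information on zeros. Following Drappeau \cite{Dr15,Dr17}, we subtract all characters of small conductor. With $Z:=x^\delta$ and $(q,a)=1$, let
\begin{equation}\label{eq:Delta}
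\Delta(k;q):=\one_{k\equiv a\pmod q}-\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\\cond\chi\le Z^2}}\overline\chi(a)\chi(k)
=\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\\cond\chi>Z^2}}\overline\chi(a)\chi(k).
\end{equation}

\begin{theorem}[Characters of large conductor]\label{thm:large}
In the setting of Theorem~\ref{thm:main},
\begin{equation}\label{eq:large}
\sum_{\substack{q\le Q\\(q,a)=1}}\lambda_q\sum_{k\le y}\Lambda(k)\Delta(k;q)\ll x^{1-\delta+o(1)}.
\end{equation}
\end{theorem}

The proofs in \cite{BFI,Ma,Li,Pa} rest on the bounds of Deshouillers--Iwaniec \cite{DI} for sums of Kloosterman sums, and the main difficulty in \cite{Pa} is the exceptional spectrum. We do not use the Kuznetsov formula, so neither exceptional eigenvalues nor Hecke eigenvalues at $a$ arise. Our substitute is Proposition~\ref{prop:key}, a mean square bound for divisor sums over a sparse family of arithmetic progressions. We deduce it from a large sieve inequality of Young \cite{Yo}.

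\begin{remark}
We do not improve the exponents $\frac58$ and $\frac35$, and the Elliott--Halberstam conjecture for a fixed residue remains far from what is proved here. The threshold $\frac58$ comes from the term $Q^2$ in Young's inequality, which cannot be reduced for general coefficients. We have not tried to optimize $\delta$.
\end{remark}

\section{Overview}

This section is informal. We ignore common factors and small powers of $x$.

\subsection{Reduction to divisor sums in progressions}
After Heath-Brown's identity, the main task is to bound
\[
\sum_{q_1,q_2,q_3}\gamma_{q_1,q_3}v_{q_2}\sum_{n\sim N}\sum_{m\le x/N}\alpha_n\beta_m\Delta(mn;q_1q_2q_3).
\]
In the critical case, $q_1\approx N$ and $q_2\approx L:=Q^2/x$. We apply Cauchy--Schwarz twice, in essentially the arrangement of Maynard \cite{Ma}, but we do not expand any congruence into additive characters. The variable $q_2$ then survives in the divisor sum
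\[
\psi(k)=\sum_{q_2\mid k}v_{q_2},\qquad k=\frac{mn-a}{q_1q_3}.
\]
When all variables other than $m$ and $q_2$ are fixed, $k$ runs over a short progression $z+jc$, $j\le J$. Here $c\approx C:=Q$, and $dz\equiv b\pmod c$ for some $d\le D:=x/Q$ and a small multiple $b$ of $a$. We need $\psi$ to cancel along most of these $CD\approx x$ progressions.

\subsection{Avoiding the automorphic spectrum}
The pairs $(z,c)$ are the first columns of integer matrices of determinant $b$. They have density only $D/C=1/L$ in a box of side $C$, but they have a product structure. The Farey dissection of order $V$ writes $(z,c)^{\mathsf T}=g\y$, where $g$ is one of about $V^2$ unimodular matrices. The vector $\y$ lies in a set $\mY$ of about $CD/V^2$ points which does not depend on $g$. Opening the square, we are led to
\[
\sum_{\y\in\mY}\Theta(\y),\qquad\Theta(\y)=\sum_g\sum_{j\ne j'}\psi\big((1,j)g\y\big)\overline{\psi\big((1,j')g\y\big)}.
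\]
The function $\Theta$ is a sum of functions on $\PP^1(\Z/q\Z)$ with $q\le L^2$. Once the small divisors have been removed from $\psi$, the divisor bound shows that $\Theta$ has mean square about $V^2$, provided $V\le L$. We apply Cauchy--Schwarz, enlarge $\mY$ to a box of side $C/V$, and use Young's large sieve. The result is
\[
\Big(\frac{CD}{V^2}\Big)^{1/2}\Big(\frac{C^2}{V^2}+L^4\Big)^{1/2}V\approx CD\,\frac{\sqrt L}V+L^2\sqrt{CD}.
\]
This beats the trivial bound $CD$ when $V>\sqrt L$ and $L<x^{1/4}$. The last condition is $Q<x^{5/8}$.

Factoring a set of matrices and enlarging one factor after Cauchy--Schwarz is an idea from the work of Bourgain--Kontorovich on the affine sieve \cite{BK}. Working with determinant equations instead of Kloosterman sums is also the approach of Grimmelt--Merikoski \cite{GM}, who estimate the resulting counts spectrally.

\subsection{Structure of paper}
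Section~\ref{sec:prelim} gives standard bounds and transfers Young's inequality to the projective line. Section~\ref{sec:divisor} proves the mean square bound. Section~\ref{sec:primes} contains the convolution estimate and cases $(i)$ and $(iii)$ of our theorems. Case $(ii)$ is in Section~\ref{sec:linear}.

\section{Preliminaries and the projective large sieve}\label{sec:prelim}

\subsection{Notation and standard bounds}
Throughout, $0<\delta\le\frac1{200}$ is fixed, $Z=x^\delta$, $x$ is sufficiently large, and $0<|a|\le x^{5/8}$. All parameters are at most $x^{O(1)}$. Moduli appearing in $\Delta(\cdot\,;q)$ are always coprime to $a$. We write $n\sim N$ for $N\le n<2N$, and $A\lea B$ if $|A|\ll_\kappa x^\kappa B$ for every $\kappa>0$. The divisor bound and the inequality $\sum_{n\le N}(n,b)\le N\tau(b)$ are used freely.

\begin{lemma}[Standard bounds]\label{lem:standard}
Let $Q\le x$.
\begin{itemize}
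\item[$(a)$] For $1\le k\le2x$, one has $\sum_{q\le Q}|\Delta(k;q)|\lea Z^2+Q\one_{k=a}$.
\item[$(b)$] If $Z^2\le N\le x/Z^2$ and $\alpha_n,\beta_m\lea1$, then
\[
\sum_{q\le Q}\Big|\sum_{n\sim N}\sum_{m\le x/N}\alpha_n\beta_m\Delta(mn;q)\Big|\lea Qx^{1/2}+\frac xZ.
\]
\item[$(c)$] For any integer $s\ge1$ and finite intervals $I_1,I_2$,
\[
\sum_{q\le Q}\Big|\sum_{n_1\in I_1}\sum_{n_2\in I_2}\Delta(sn_1n_2;q)\Big|\lea Q^{3/2}+Z^6.
\]
\end{itemize}
\end{lemma}

\begin{proof}
At most $Z^2\tau(q)$ characters modulo $q$ have conductor $\le Z^2$, which gives $(a)$.

For $(b)$, use the second expression in \eqref{eq:Delta} and write $q=fe$ with $f=\cond\chi$. Fix $e$ and a range $f\sim F$ with $Z^2\le F\le Q$. By Cauchy--Schwarz and the multiplicative large sieve \cite[Theorem 7.13]{IK}, these terms contribute
\[
\lea\frac{x^{1/2}}{eF}\big(F+N^{1/2}\big)\big(F+(x/N)^{1/2}\big)\ll\frac1e\Big(Qx^{1/2}+\frac xZ\Big).
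\]
Now sum over $e$ and $F$.

For $(c)$, we may assume $(s,q)=1$. A non-principal character of conductor $\le Z^2$ has sum at most $Z^2\tau(q)$ over any interval, so these characters contribute $\lea Z^6/q$. The function $\one_{sn_1n_2\equiv a\pmod q}-\one_{(n_1n_2,q)=1}/\varphi(q)$ has sum zero over a full period in either variable, so we may shorten both intervals to length at most $q$. Completion and the Weil bound \cite[Corollary 11.12]{IK} then bound its sum by $\lea q^{1/2}$.
\end{proof}

The following result is used only to pass from Theorem~\ref{thm:large} to Theorem~\ref{thm:main}. Any abscissa up to $0.985$ would serve in place of $\frac78$.

\begin{theorem}[Quasi-Riemann hypothesis \cite{OAI}]\label{thm:qrh}
No Dirichlet $L$-function has a zero with $\operatorname{Re}s>\frac78$.
\end{theorem}

\subsection{Functions on the projective line}
A vector $\y=(y_1,y_2)\in\Z^2$ is \emph{primitive} if its entries are coprime. It then defines a point of $\PP^1(\Z/q\Z)$, a set of size $\nu(q):=q\prod_{p\mid q}(1+1/p)$. A function on primitive vectors has \emph{level} $q$ if it depends only on this point. The inner product of two such functions, and the norm $\|\cdot\|$, are defined by averaging over $\PP^1(\Z/q\Z)$ for any common level $q$. By the Chinese remainder theorem, these averages factor over primes.

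Let $\mV_{p,i}$ be the space of functions of level $p^i$. Let $\mW_{p,0}$ be the constants, and for $i\ge1$ let $\mW_{p,i}$ be the orthogonal complement of $\mV_{p,i-1}$ in $\mV_{p,i}$. Note that
\begin{equation}\label{eq:module}
\mV_{p,i-1}\cdot\mW_{p,i}\subset\mW_{p,i}.
\end{equation}
We use the following analogue of a normalized Ramanujan sum:
\[
\rho_f(k):=\sum_{\ell\mid f}\mu(f/\ell)\frac{\nu(\ell)}{\nu(f)}\one_{\ell\mid k}.
\]
It is multiplicative in $f$. Since $\nu(\ell)/\nu(f)\le\ell/f$ for $\ell\mid f$, we have
\begin{equation}\label{eq:rho-bound}
|\rho_f(k)|\le\sum_{\ell\mid f}\frac\ell f\one_{\ell\mid k}.
\end{equation}
If $\n$ is primitive, then $\one_{p^i\mid\n\cdot\y}$ is the indicator of one point of $\PP^1(\Z/p^i\Z)$. Subtracting its projection to $\mV_{p,i-1}$ leaves $\rho_{p^i}(\n\cdot\y)$. Hence
\begin{equation}\label{eq:rho-new}
\big(\y\mapsto\rho_{p^i}(\n\cdot\y)\big)\in\mW_{p,i}\qquad(i\ge0).
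\end{equation}

By M\"obius inversion, every divisor sum can be written uniquely in the two forms
\begin{equation}\label{eq:two-forms}
\sum_{\ell\le L}v_\ell\one_{\ell\mid k}=\sum_{f\le L}\kappa_f\rho_f(k),\qquad
\kappa_f=\sum_{\ell:\,f\mid\ell}v_\ell\frac{\nu(f)}{\nu(\ell)},\qquad
v_\ell=\sum_{f:\,\ell\mid f}\kappa_f\,\mu(f/\ell)\frac{\nu(\ell)}{\nu(f)}.
\end{equation}
In particular, $v_\ell\lea1$ for all $\ell$ if and only if $\kappa_f\lea1$ for all $f$. We say that the divisor sum has \emph{type} $(F_0,L)$ if these bounds hold and $\kappa_f=0$ for $f\le F_0$.

\begin{lemma}[Dilations and mean values]\label{lem:type}
Let $\psi$ have type $(F_0,L)$.
\begin{itemize}
\item[$(a)$] For $h\ge1$, the function $k\mapsto\psi(hk)$ has type $(F_0/h^2,L)$.
\item[$(b)$] If $c\ge1$ and $(z,c)=1$, the periodic function $j\mapsto\psi(z+jc)$ has mean value $\lea1/F_0$.
\end{itemize}
\end{lemma}

\begin{proof}
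$(a)$ Since $\one_{\ell\mid hk}=\one_{\ell/(\ell,h)\mid k}$, the new coefficients are $\lea1$. Let $p^e\,\|\,h$. If $e=0$ or $i\ge e+2$, then $\rho_{p^i}(hk)=\rho_{p^{i-e}}(k)$. In the other cases, $p^i\mid h^2$. So $\rho_f(hk)$ is a linear combination of the $\rho_{f'}(k)$ with $f'\mid f$ and $(f/f')\mid h^2$.

$(b)$ The mean of $\rho_{p^i}(z+jc)$ is $0$ for $i\ge2$. For $i=1$ it is $\frac1{p(p+1)}$ if $p\nmid c$, and $-\frac1{p+1}$ if $p\mid c$. So the mean of $\rho_f(z+jc)$ is at most $(f,c)/f^2$ in absolute value. Finally, $\sum_{f>F_0}(f,c)/f^2\ll\tau(c)/F_0$.
\end{proof}

\subsection{Large sieve inequalities}

\begin{theorem}[Large sieve for rationals \cite{Yo}]\label{thm:young}
For $Q,Y\ge1$, $\kappa>0$, and complex numbers $\alpha_\y$ indexed by the primitive vectors with $y_1,y_2\ge1$ and $y_1y_2\le Y$, one has
\[
\sum_{q\le Q}\ \sum_{\substack{\chi\bmod q\\\textnormal{primitive}}}\Big|\sum_\y\alpha_\y\,\chi(y_1)\overline\chi(y_2)\Big|^2\ll_\kappa(QY)^\kappa(Q^2+Y)\sum_\y|\alpha_\y|^2.
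\]
\end{theorem}

This is the case $k=T=1$ of \cite[Theorem 1.1]{Yo}, summed over dyadic ranges. There the inner sum $S(t)$ carries a twist $(y_1/y_2)^{it}$ and is integrated over $t\in[\frac12,1]$. As the coefficients are arbitrary, the integral is removed by $|S(1)|^2\ll\int_{1/2}^1(|S|^2+|S'|^2)$.

We need a dual form with no coprimality conditions between $y_1y_2$ and $q$.

\begin{proposition}[Large sieve on the projective line]\label{prop:sieve}
Let $\Theta$ be a sum of functions, each of level at most $Q$. Then
\[
\sum_{\substack{\y\textnormal{ primitive}\\y_1,y_2\ge1,\ y_1y_2\le Y}}|\Theta(\y)|^2\lea(Y+Q^2)\|\Theta\|^2.
\]
\end{proposition}

\begin{proof}
For coprime $e_1,e_2\ge1$ and a primitive character $\chi$ of conductor $f\ge1$, put
\[
\xi_{e_1,e_2,\chi}(\y):=\sqrt{e_1e_2}\,\one_{e_1\mid y_1}\one_{e_2\mid y_2}\,\chi(y_1/e_1)\overline\chi(y_2/e_2).
\]
This function has level $e_1e_2f$, which we call its \emph{size}. A product of such functions with coprime sizes is again one, up to a constant of modulus $1$. We claim that
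\begin{equation}\label{eq:expand}
\Theta=\sum_{\xi\text{ of size}\,\le Q}c_\xi\,\xi\qquad\text{with}\qquad\sum_\xi|c_\xi|^2\lea\|\Theta\|^2.
\end{equation}

Partition $\PP^1(\Z/p^i\Z)$ according to $e_1=(y_1,p^i)$ and $e_2=(y_2,p^i)$. The ratio $(y_1/e_1)/(y_2/e_2)$ identifies each part with the units modulo $p^i/(e_1e_2)$. Expanding in characters on each part, we see that for $i\ge1$ the space $\mW_{p,i}$ has a basis consisting of
\begin{itemize}
\item the functions $\xi_{e_1,e_2,\chi}$ of size $p^i$ with $\chi\ne1$, and
\item the two functions $p^{i/2}\rho_{p^i}(y_1)$ and $p^{i/2}\rho_{p^i}(y_2)$.
\end{itemize}
These are orthogonal, with squared norm $\frac{p-1}{p+1}$, with one exception. When $i=1$, the last two have squared norm $\frac{p^2}{(p+1)^2}$ and inner product $-\frac p{(p+1)^2}$. In all cases the Gram matrix has eigenvalues at least $\frac29$.

Let $\mathcal B_q$ be the set of products of these basis functions over $p^i\,\|\,q$. Sets $\mathcal B_q$ with distinct $q$ are orthogonal, and the Gram matrix of $\mathcal B_q$ has eigenvalues at least $(2/9)^{\omega(q)}$. Hence
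\[
\Theta=\sum_{q\le Q}\sum_{\beta\in\mathcal B_q}c_\beta\beta,\qquad\sum_\beta|c_\beta|^2\lea\|\Theta\|^2.
\]
We have $p^{i/2}\rho_{p^i}(y_1)=\xi_{p^i,1,1}-\theta p^{-1/2}\xi_{p^{i-1},1,1}$ with $0<\theta\le1$, and similarly for $y_2$. So each $\beta\in\mathcal B_q$ is a sum, over certain squarefree $s\mid q$, of a function $\xi$ of size $q/s$ times a coefficient of modulus at most $s^{-1/2}$. A given pair $(\xi,s)$ arises from at most $2^{\omega(s)}$ functions $\beta$. Since $\sum_{s\le Q}2^{\omega(s)}/s\lea1$, Cauchy--Schwarz gives \eqref{eq:expand}.

For each $\y$, only $\lea1$ pairs $(e_1,e_2)$ contribute to \eqref{eq:expand}. Apply Cauchy--Schwarz to these pairs, and then apply the dual of Theorem~\ref{thm:young} to the primitive vectors $(y_1/e_1,y_2/e_2)$. The sum in question is then
\[
\lea\sum_{e_1,e_2}e_1e_2\Big(\frac Y{e_1e_2}+\frac{Q^2}{(e_1e_2)^2}\Big)\sum_\chi|c_{\xi_{e_1,e_2,\chi}}|^2\lea(Y+Q^2)\|\Theta\|^2.\qedhere
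\]
\end{proof}

\section{Divisor sums in a sparse family of progressions}\label{sec:divisor}

For an integer $V\ge1$, a \emph{Farey matrix of order $V$} is a matrix $g=\left(\begin{smallmatrix}u_1&u_2\\v_1&v_2\end{smallmatrix}\right)$, where $u_1/v_1<u_2/v_2$ are consecutive Farey fractions of order $V$ in $[0,1]$. Thus
\begin{equation}\label{eq:farey}
u_2v_1-u_1v_2=1,\qquad1\le v_1,v_2\le V<v_1+v_2.
\end{equation}
For $j\ge1$, put $\n_{g,j}:=(u_1+jv_1,u_2+jv_2)$. This is a primitive vector with positive entries, and
\[
\det(\n_{g,j},\n_{g,j'})=\pm(j-j').
\]
The vector $\n_{g,j}=(n_1,n_2)$ determines $g$ and $j$. Indeed, $n_2v_1-n_1v_2=1$ and $1\le v_1\le n_1$ determine $v_1$ and $v_2$, and then $j=\lfloor n_1/v_1\rfloor$.

\begin{lemma}[Norm of the off-diagonal terms]\label{lem:norm}
Let $\mG$ be a set of $G$ Farey matrices, let $J,F\ge1$, and let $\psi=\sum_{f\sim F}\kappa_f\rho_f$ with $\kappa_f\lea1$. Then the function
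\[
\Theta(\y):=\sum_{g\in\mG}\ \sum_{\substack{1\le j,j'\le J\\j\ne j'}}\psi(\n_{g,j}\cdot\y)\overline{\psi(\n_{g,j'}\cdot\y)}
\]
satisfies $\|\Theta\|^2\lea GJ^2+G^2J^4/F^2$.
\end{lemma}

\begin{proof}
Write $\Theta=\sum_{f,f'}\kappa_f\overline{\kappa_{f'}}\Theta_{f,f'}$, where $\Theta_{f,f'}$ has $\rho_f$ and $\rho_{f'}$ in place of the two copies of $\psi$. Let $e=e(f,f')$ be the product of the prime powers which exactly divide both $f$ and $f'$.

Each term of $\Theta_{f,f'}$ is a product of local factors. By \eqref{eq:module} and \eqref{eq:rho-new}, its factor at a prime $p\nmid e$ lies in $\mW_{p,i}$, where $p^i\,\|\,[f,f']$. So for fixed $e$, functions $\Theta_{f,f'}$ with different values of $[f,f']$ are orthogonal. Each value of $[f,f']$ occurs $\lea1$ times. Applying Cauchy--Schwarz in $e$ with weights $1/e$, and using $e\le(f,f')$, we obtain
\begin{equation}\label{eq:norm1}
\|\Theta\|^2\lea\sum_{f,f'\sim F}(f,f')\|\Theta_{f,f'}\|^2.
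\end{equation}

Let $N_{\ell,\ell'}(\y)$ count the triples $(g,j,j')$ in the definition of $\Theta$ for which $\ell\mid\n_{g,j}\cdot\y$ and $\ell'\mid\n_{g,j'}\cdot\y$. By \eqref{eq:rho-bound},
\begin{equation}\label{eq:norm2}
\|\Theta_{f,f'}\|^2\lea\sum_{\ell\mid f,\ \ell'\mid f'}\frac{(\ell\ell')^2}{F^4}\|N_{\ell,\ell'}\|^2.
\end{equation}
Each triple is counted for at most one point of $\PP^1(\Z/[\ell,\ell']\Z)$. Also, if a modulus divides both $\n\cdot\y$ and $\tilde\n\cdot\y$ for a primitive $\y$, then it divides $\det(\n,\tilde\n)$. Therefore $\|N_{\ell,\ell'}\|^2\le\mathcal C(\ell,\ell')/[\ell,\ell']$. Here $\mathcal C(\ell,\ell')$ counts the pairs of triples $(g,j,j')$, $(\tilde g,\tilde j,\tilde j')$ such that
\[
\ell\mid A:=\det(\n_{g,j},\n_{\tilde g,\tilde j}),\qquad
\ell'\mid A':=\det(\n_{g,j'},\n_{\tilde g,\tilde j'}),
\]
and such that $s:=(\ell,\ell')$ divides the nonzero integers $j-j'$ and $\tilde j-\tilde j'$.

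For $f=\ell u$ and $f'=\ell'u'$, we have $(f,f')\le s\,(\ell,u')(u,\ell'u')$. Summing over $u$ and then $u'$, the sum of $(f,f')$ over such $f,f'\sim F$ is $\lea sF^2/(\ell\ell')$. Combining this with \eqref{eq:norm1} and \eqref{eq:norm2} gives
\[
\|\Theta\|^2\lea\frac1{F^2}\sum_{\ell,\ell'<2F}(\ell,\ell')^2\,\mathcal C(\ell,\ell').
\]
Recall that $A=0$ forces $(g,j)=(\tilde g,\tilde j)$, and similarly for $A'$. We split the last sum into three parts.
\begin{itemize}
\item Suppose $AA'\ne0$. Choose $g,j,\tilde g,\tilde j$. This leaves $\lea1$ choices of $\ell\mid A$ and $s\mid\ell$, then $O(J^2/s^2)$ choices of $j',\tilde j'$, then $\lea1$ choices of $\ell'\mid A'$. The contribution is $\lea G^2J^4$.
\item Suppose $A=0\ne A'$. For each $s\le J$ there are at most $GJ$ choices of $(g,j)$, $O(F/s)$ of $\ell$, $O(J^2/s^2)$ of $j',\tilde j'$, and $\lea1$ of $\ell'$. The contribution is $\lea GJ^3F$. The case $A'=0\ne A$ is symmetric.
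\item Suppose $A=A'=0$. For each $s\le J$ there are $O(GJ^2/s)$ triples and $O(F^2/s^2)$ pairs $\ell,\ell'$. The contribution is $\lea GJ^2F^2$.
\end{itemize}
Since $GJ^3F\le G^2J^4+GJ^2F^2$, the lemma follows.
\end{proof}

\begin{proposition}[Mean square of divisor sums]\label{prop:key}
Let $C,D,J,F_0,L\ge1$. Let $b\ne0$ and $V\ge1$ be integers with
\begin{equation}\label{eq:V-cond}
V<C,\qquad V\le D,\qquad|b|V^2\le CD.
\end{equation}
Let $\mathcal E$ be the set of coprime pairs $(z,c)$ with $c\sim C$ and $0\le z<c$, such that $dz\equiv b\pmod c$ for some $1\le d\le D$. If $\psi$ has type $(F_0,L)$, then
\[
\sum_{(z,c)\in\mathcal E}\Big|\sum_{1\le j\le J}\psi(z+jc)\Big|^2\lea JCD+J\sqrt{CD}\,\Big(\frac CV+\frac{CJ}{F_0}+L^2+LJV\Big).
\]
\end{proposition}

\begin{proof}
By Cauchy--Schwarz, we may assume that $\psi=\sum_{f\sim F}\kappa_f\rho_f$ for some $F_0\le F\le L$.

Let $(z,c)\in\mathcal E$. Since $c>V$, the fraction $z/c$ lies strictly between two consecutive Farey fractions of order $V$. If $g$ is the corresponding matrix, then $(z,c)^{\mathsf T}=g\y$ with
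\[
y_1=cu_2-zv_2\ge1,\qquad y_2=zv_1-cu_1\ge1.
\]
The vector $\y$ is primitive, $y_iv_i\le c$, and $z+jc=\n_{g,j}\cdot\y$. Write $dz-ce=b$, and define $\w\in\Z^2$ by $(e,d)^{\mathsf T}=g\w$. Then
\[
y_2w_1-y_1w_2=b,\qquad cw_1=dy_1+bv_2,\qquad cw_2=dy_2-bv_1.
\]
By \eqref{eq:V-cond}, it follows that $|w_i|\le D/v_i+|b|V/C\le2D/v_i$.

At the cost of $O(\log^2x)$ cases, we restrict to $v_i\sim V_i$, where $1\le V_i\le V$. Let $\mG$ be the set of these Farey matrices and $G=|\mG|$. Such a matrix is determined by $(v_1,v_2)$, so \eqref{eq:farey} gives
\begin{equation}\label{eq:G}
G\ll\min(V_1,V_2)^2,\qquad\max(V_1,V_2)\gg V.
\end{equation}
Put $Y_i:=2C/V_i$ and $W_i:=2D/V_i$. Let $\mY$ be the set of primitive $\y\in[1,Y_1]\times[1,Y_2]$ such that $y_2w_1-y_1w_2=b$ for some integers $|w_i|\le W_i$. We claim that
\begin{equation}\label{eq:Y}
|\mY|\lea\frac{CD}{V_1V_2}.
\end{equation}
If $D>C$, this follows from $|\mY|\le Y_1Y_2$. If $D\le C$, write $\w=s\w'$ with $\w'$ primitive, so that $s\mid b$. For a given $\w$, the solutions $\y$ form a progression with difference $\w'$. When $w_1'w_2'\ne0$, it has $O(\sqrt{Y_1Y_2/|w_1'w_2'|})$ terms in our box, because $|w_i'|\le Y_i$. Summing over $\w'$ gives $O(\sqrt{Y_1Y_2W_1W_2})$. The four remaining vectors $\w'$ give $O(Y_1+Y_2)$. As $V_i\le D$, this proves \eqref{eq:Y}.

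By positivity, the terms under consideration sum to at most
\[
\sum_{\y\in\mY}\sum_{g\in\mG}\Big|\sum_{1\le j\le J}\psi(\n_{g,j}\cdot\y)\Big|^2.
\]
We open the square. Since $\n_{g,j}\cdot\y>0$, we have $\psi(\n_{g,j}\cdot\y)\lea1$. So the diagonal terms contribute $\lea JG|\mY|\lea JCD$. The other terms equal $\sum_{\y\in\mY}\Theta(\y)$, with $\Theta$ as in Lemma~\ref{lem:norm}. This is a sum of functions of level at most $4F^2$. By Cauchy--Schwarz, \eqref{eq:Y}, Proposition~\ref{prop:sieve}, Lemma~\ref{lem:norm} and \eqref{eq:G},
\begin{align*}
\sum_{\y\in\mY}\Theta(\y)
&\lea\Big(\frac{CD}{V_1V_2}\Big)^{1/2}\Big(\frac C{\sqrt{V_1V_2}}+F^2\Big)\sqrt G\,J\Big(1+\frac{\sqrt G\,J}F\Big)\\
&\ll J\sqrt{CD}\,\Big(\frac CV+F^2\Big)\Big(1+\frac{VJ}F\Big).
\end{align*}
Expanding the product and using $F_0\le F\le L$ completes the proof.
\end{proof}

\section{Primes with triply-well-factorable weights}\label{sec:primes}

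We can now prove a power-saving counterpart of \cite[Proposition 4.4]{Pa}. It needs no roughness or Siegel--Walfisz hypothesis on the coefficients.

\begin{proposition}[Convolution estimate]\label{prop:conv}
Let $N,Q_1,Q_2,Q_3\ge1$ satisfy
\begin{equation}\label{eq:ranges}
Q_1\le\frac N{Z^2},\qquad N^2Q_2Q_3^2\le\frac x{Z^{16}},\qquad N^2Q_2^5Q_3^2\le\frac{x^2}{Z^{16}}.
\end{equation}
Let $\alpha_n,\beta_m,\gamma_{q_1,q_3},v_{q_2}\lea1$, with the last two supported on $q_i\le Q_i$ and $(q_i,a)=1$. Then
\[
\sum_{q_1,q_2,q_3}\gamma_{q_1,q_3}v_{q_2}\sum_{n\sim N}\sum_{m\le x/N}\alpha_n\beta_m\Delta(mn;q_1q_2q_3)\lea\frac xZ.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: removing the small divisors.} The conditions \eqref{eq:ranges} persist when $Q_1$ and $Q_3$ decrease, so we may assume $q_1\sim Q_1$ and $q_3\sim Q_3$. Put
\[
M:=\frac xN,\qquad L:=Q_2,\qquad T:=\frac N{Q_1},\qquad U:=\frac x{N^2LQ_3^2},\qquad
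F_0:=\frac{x^{1/2}}{ZQ_1Q_3}=\frac{T\sqrt{LU}}Z.
\]
Then \eqref{eq:ranges} reads
\begin{equation}\label{eq:TU}
T\ge Z^2,\qquad U\ge Z^{16},\qquad L^4\le xU/Z^{16}.
\end{equation}
By Lemma~\ref{lem:standard}$(a)$, we may discard the terms with $m\le M/Z^3$.

Write $\sum_\ell v_\ell\one_{\ell\mid k}=\sum_f\kappa_f\rho_f(k)$ as in \eqref{eq:two-forms}, and split at $f=F_0$. This expresses $(v_\ell)$ as a sum of two sequences. Both are $\lea1$ and supported on integers $\ell\le L$ coprime to $a$. The part with $f\le F_0$ is supported on $\ell\le F_0$. It involves only moduli up to $4x^{1/2}/Z$, so Lemma~\ref{lem:standard}$(b)$ handles it.

We may therefore assume that $\psi(k):=\sum_\ell v_\ell\one_{\ell\mid k}$ has type $(F_0,L)$ and that $F_0<L$. The last inequality and \eqref{eq:TU} give
\begin{equation}\label{eq:more}
T^2U<LZ^2,\qquad L^3\le\frac x{Z^{18}},\qquad NQ_3=\Big(\frac x{LU}\Big)^{1/2}\ge Z^{10}\sqrt L,\qquad TL\le x^{3/8}.
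\end{equation}

\emph{Step 2: dispersion.} Let $w$ be the continuous function which equals $1$ on $[M/Z^3,M]$, vanishes outside $[M/(2Z^3),2M]$, and is linear on the two remaining intervals. Put
\[
X_{q_1}(m):=\sum_r\sigma_{q_1,r}\sum_{n\sim N}\alpha_n\Delta(mn;q_1r),\qquad\sigma_{q_1,r}:=\sum_{\ell q_3=r}\gamma_{q_1,q_3}v_\ell.
\]
Since $Q_1MT=x$, Cauchy--Schwarz in $q_1$ and $m$ reduces our task to showing that
\begin{equation}\label{eq:goal}
\sum_{q_1\sim Q_1}\sum_mw(m)|X_{q_1}(m)|^2\lea\frac{xT}{Z^2}.
\end{equation}
For a periodic function $P$ on $\Z$, let $\E[P]$ be its mean value, and let $\mR[P]:=\sum_mw(m)(P(m)-\E[P])$. If $P$ is the indicator of an arithmetic progression, then $\mR[P]\ll1$.

We first bound $\sum_{q_1}\E[|X_{q_1}|^2]$. For this purpose we may restrict $r$ to a range $r\sim R$. Use the second expression in \eqref{eq:Delta}. Two characters induced by distinct primitive characters are orthogonal as functions of $m$. Also, the number of $r\sim R$ with $f\mid q_1r$ is $O(R\min(1,Q_1/f))$. Applying Cauchy--Schwarz in $r$ and writing $q_1r=fe$, we get the bound
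\[
\lea\frac R{(Q_1R)^2}\sum_{f>Z^2}\min\Big(1,\frac{Q_1}f\Big)\sum_{e\le4Q_1R/f}\ \sum_{\substack{\chi\bmod f\\\text{primitive}}}\Big|\sum_{\substack{n\sim N\\(n,e)=1}}\alpha_n\chi(n)\Big|^2.
\]
By the multiplicative large sieve, a range $f\sim F$ with $F\ge Z^2$ contributes
\[
\lea T\min\Big(1,\frac{Q_1}F\Big)\Big(F+\frac NF\Big)\le N+\frac{NT}{Z^2}.
\]
After multiplication by $\sum_mw(m)\ll M$, this is acceptable in \eqref{eq:goal}.

It remains to bound $\sum_{q_1}\mR[|X_{q_1}|^2]$. By M\"obius inversion, a character modulo $q$ of conductor $\le Z^2$ is a combination of at most $Z^2\tau(q)$ indicators of progressions, with $1$-bounded coefficients. So $m\mapsto\Delta(mn;q)-\one_{mn\equiv a\pmod q}$ is a combination of such indicators with total weight $\lea Z^4/q$. Replacing both copies of $\Delta$ in $|X_{q_1}|^2$ by the indicator of the congruence therefore costs $\lea Z^8N^2LQ_3\le x$, which is acceptable. We are left with proving
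\begin{equation}\label{eq:goal2}
\sum_{\substack{q_1,q_3,r'\\(q_1q_3r',a)=1}}\ \sum_{n,n'\sim N}\bigg|\mR\bigg[\one_{mn'\equiv a\pmod{q_1r'}}\one_{mn\equiv a\pmod{q_1q_3}}\,\psi\Big(\frac{mn-a}{q_1q_3}\Big)\bigg]\bigg|\lea\frac{xT}{Z^2},
\end{equation}
where $q_1\sim Q_1$, $q_3\sim Q_3$, and $r'\sim R$ for some $Q_3\le R\le2LQ_3$.

\emph{Step 3: passing to progressions.} Put
\[
\mN:=N^2Q_3R,\qquad U':=\frac x\mN\ge\frac U2,\qquad J:=TU',\qquad\text{so that}\quad\mN J=xT.
\]
The two congruences in \eqref{eq:goal2} are compatible only if $t:=(n-n')/q_1$ is an integer. They then hold on at most $(q_3,r')$ classes of $m$ modulo $W:=q_1q_3r'$. Note that $|t|<T$ and $M/W\asymp J$. By a \emph{configuration} we mean a tuple $(q_1,q_3,r',n,n')$ together with one of these classes. There are $\lea\mN$ configurations, and we split $\mR[\cdot]$ among them by linearity.

Fix a configuration and set $c:=nr'$ and $d:=n'q_3$. As $m$ runs over its class, $k=(mn-a)/(q_1q_3)$ runs over the integers $z+jc$, for some $0\le z<c$. With $k'=(mn'-a)/(q_1r')$ we have $dk-ck'=at$. Thus
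\begin{equation}\label{eq:det}
dz\equiv at\pmod c.
\end{equation}
The function $j\mapsto\psi(z+jc)$ has mean value $\lea\sum_{\ell\le L}(\ell,c)/\ell\lea1$. On the support of $w$ we have $mn\ge x/(2Z^3)\ge2|a|$, so $\psi(k)\lea1$. Hence each configuration contributes $\lea J$. It also contributes $\lea L$, because each condition $\ell\mid k$ cuts out a progression or the empty set. By the second bound, we may assume
\begin{equation}\label{eq:J}
J\le LZ^2.
\end{equation}

There are $\lea\mN/T$ configurations with $t=0$. For fixed $q_1$, $t\ne0$ and $h\mid at$, there are $\lea NR/h$ pairs $(n,r')$ with $h\mid nr'$. So there are $\lea\mN/Z^2$ configurations with $t\ne0$ and $(at,c)>Z^2$. Both kinds are acceptable by the bound $J$. We call the other configurations \emph{good}.

For a good configuration, \eqref{eq:det} shows that $h:=(z,c)$ divides $at$ and that $h\le Z^2$. By Lemma~\ref{lem:type}, $\psi(h\,\cdot)$ has type $(F_0/h^2,L)$, and the mean of $\psi(z+jc)$ is $\lea h^2/F_0\le Z^{-5}$. So the mean value term in $\mR[\cdot]$ is acceptable.

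Let $m_j$ correspond to $k=z+jc$. On the support of $w$ we have $j\asymp m_j/W\gg J/Z^3$, which is large. Hence $w(m_j)$ vanishes unless $1\le j\ll J$, and $w(m_{j+1})-w(m_j)\ll1/j$ for $j\ge1$. By partial summation and Cauchy--Schwarz, \eqref{eq:goal2} will follow if, uniformly for $1\le J'\ll J$,
\begin{equation}\label{eq:goal3}
\sum_{\text{good}}\Big|\sum_{1\le j\le J'}\psi(z+jc)\Big|^2\lea\frac{\mN J^2}{Z^4}.
\end{equation}

\emph{Step 4: applying the mean square bound.} Fix $t$ and $h$; there are $\lea T$ choices. The pair $(z/h,c/h)$ lies in the set $\mathcal E$ of Proposition~\ref{prop:key} with
\[
b=\frac{at}h,\qquad C\in\Big\{\frac{NR}h,\frac{2NR}h\Big\},\qquad D=4NQ_3,\qquad\text{so that}\quad CD\asymp\frac\mN h.
\]
This pair determines $d$ modulo $c/h$, which leaves $O(1+D/C)=O(h)$ values of $d$. Then $n,r',n',q_3$ have $\lea1$ possible values, and they determine $q_1=(n-n')/t$. So each pair comes from $\lea h$ configurations.

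We take $V:=\lceil Z^4\sqrt L/U'\rceil$. By \eqref{eq:TU}, \eqref{eq:more} and \eqref{eq:J},
\[
V\le1+\sqrt L,\qquad JV\le J+Z^4T\sqrt L\ll LZ^2,\qquad JV^2\ll J+\frac{Z^8TL}{U}\ll x^{1/3}+\frac{x^{3/8}}{Z^8}.
\]
Since $\min(C,D)\ge NQ_3/Z^2\ge Z^8\sqrt L$, the first two conditions in \eqref{eq:V-cond} hold. So does the third, because
\[
\frac{|b|V^2}{CD}\le\frac{|a|TV^2}\mN=\frac{|a|JV^2}x=o(1).
\]
Apply Proposition~\ref{prop:key} to $\psi(h\,\cdot)$, and note that $C\sqrt{h/\mN}\ll\sqrt{L/h}$. The given $t$ and $h$ contribute to \eqref{eq:goal3} an amount
\[
\lea J\mN\bigg(1+\frac{\sqrt L}V+\frac{h^{3/2}\sqrt L\,J}{F_0}+\Big(\frac{hU'}x\Big)^{1/2}L^2Z^2\bigg).
\]
Each of the four terms in parentheses is $O(U'/Z^4)$. For the first two this is clear. The third is at most $Z^4U'/\sqrt U$, and the fourth is at most $\sqrt{UU'}/Z^5$, by \eqref{eq:TU}. Summing over $t$ and $h$ and using $TU'=J$ gives \eqref{eq:goal3}.
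\end{proof}

The passage from convolutions to primes follows \cite{Ma}. We give the details, since we must keep the power saving.

\begin{lemma}[Reduction to Type II sums]\label{lem:reduce}
Let $Q\le x^{5/8}$, $Z^2\le N_0\le x^{1/100}$, and $\lambda_q\lea1$. Suppose that
\begin{equation}\label{eq:typeII}
\sum_{q\le Q}\lambda_q\sum_{n\sim N}\sum_{m\le x/N}\alpha_n\beta_m\Delta(mn;q)\lea\frac xZ
\end{equation}
for all $N_0\le N\le x^{1/3}$ and all $\alpha_n,\beta_m\lea1$. Then \eqref{eq:large} holds for $2\le y\le x$.
\end{lemma}

\begin{proof}
On $[1,x]$, Heath-Brown's identity \cite[Proposition 13.3]{IK} writes $\Lambda$ as a combination of three convolutions. Each has at most six factors, equal to $\mu\one_{[1,x^{1/3}]}$, $1$ or $\log$. Write $\log n=\int_1^x\one_{n\ge u}\,du/u$ and decompose dyadically. We may then assume that the variables satisfy $n_i\sim N_i$ with $\prod N_i\le x$. Their coefficients are $1$-bounded, and they are indicators of intervals whenever $N_i>x^{1/3}$. Call a variable \emph{small} if $N_i<N_0$, and \emph{large} if $N_i>x^{1/3}$.

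Suppose that some variable is neither small nor large, or that the small $N_i$ have product at least $N_0$. Then the product $n$ of some of the variables lies in $O(1)$ ranges $n\sim N$ with $N_0\le N\le x^{1/3}$. The product $m$ of the other variables satisfies $m\le x/N$. Fourier inversion for a trapezoidal function of $\log k$ gives $\one_{k\le y}=\int k^{i\theta}\phi(\theta)\,d\theta$ for all integers $k\ge1$, with $\int|\phi|\ll\log x$. This removes the condition $mn\le y$, and \eqref{eq:typeII} applies.

Otherwise $k=sn_1n_2$, where $s\ll N_0$ has coefficients $\lea1$, and $n_1,n_2$ run over intervals. Indeed, there are at most two large variables, and we set missing ones equal to $1$. Cut the range of $n_1$ into $O(Z^3)$ pieces contained in intervals $[u,u(1+Z^{-3}))$. On each piece, replace the condition $k\le y$ by $n_2\le y/(su)$. The added terms have $y<k\le y(1+Z^{-3})$, so they contribute $\lea x/Z$ by Lemma~\ref{lem:standard}$(a)$. By Lemma~\ref{lem:standard}$(c)$, the modified sum is
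\[
\lea N_0Z^3(Q^{3/2}+Z^6)\ll x^{1/100+3/200+15/16}\le\frac xZ.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large} in cases $(i)$ and $(iii)$]
We verify \eqref{eq:typeII} with $N_0=Z^2$.

In case $(i)$ we have $Q\le x^{5/8}/Z^{10}$. If $Q\le x^{1/2}/Z$, then Lemma~\ref{lem:standard}$(b)$ suffices. Otherwise, factor $(\lambda_q)$ with
\[
Q_1=\frac N{Z^2},\qquad Q_2=\frac{Q^2Z^{20}}x,\qquad Q_3=\frac x{NQZ^{18}}.
\]
These have product $Q$. All are at least $1$; for the last, $Q_3\ge x^{1/24}/Z^8$. We have $N^2Q_2Q_3^2=x/Z^{16}$ and $Q_2^4\le x$. So \eqref{eq:ranges} holds, and Proposition~\ref{prop:conv} applies.

In case $(iii)$, write $d=q_1q_3$, where $q_1$ is the largest divisor of $d$ not exceeding $Q_1:=N/Z^2$. As $d$ is $Z$-smooth, either $q_3=1$ or $q_1>N/Z^3$. Thus $q_3\le Q_3:=x^{3/8}Z^3/N$. With $Q_2:=x^{1/4}/Z^{25}$, we have $N^2Q_2Q_3^2=x/Z^{19}$ and $Q_2^4\le x$. Apply Proposition~\ref{prop:conv}, taking $\gamma_{q_1,q_3}=\gamma_d$ for these factorizations and $0$ otherwise.
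\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:large}]
By Theorem~\ref{thm:qrh} and the explicit formula, every non-principal character $\chi$ of modulus at most $x$ satisfies $\sum_{k\le y}\Lambda(k)\chi(k)\lea x^{7/8}$. So the non-principal characters subtracted in \eqref{eq:Delta} contribute $\lea Z^2x^{7/8}\le x/Z$ to \eqref{eq:large}. Dropping the condition $(k,q)=1$ from the principal character costs $\lea1$. Dropping the proper prime powers costs $\lea x^{1/2}+Q$, where the term $Q$ allows for $k=a$. Therefore
\[
\sum_{\substack{q\le Q\\(q,a)=1}}\lambda_q\sum_{p\le y}(\log p)\Big(\one_{p\equiv a\pmod q}-\frac1{\varphi(q)}\Big)\lea\frac xZ
\]
uniformly for $y\le x$. Partial summation finishes the proof.
\end{proof}

\section{Primes with linear sieve weights}\label{sec:linear}

Let $\mathcal D^+(Q)$ be the set of products $p_1\cdots p_r$ of primes $p_1\ge\dots\ge p_r$ such that $p_1\cdots p_{j-1}p_j^3\le Q$ for every odd $j\le r$.

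We use Iwaniec's weights \cite{Iw} in the form given in \cite[Section 5]{Pa}. They involve two small fixed parameters $\upsilon,\eta>0$, on which our implied constants may depend. The upper-bound weights of level $Q$ are a sum of $O_{\upsilon,\eta}(1)$ sequences. Each is $(-1)^r$ times the indicator of a set
\begin{equation}\label{eq:box}
\{p_1\cdots p_r:\ p_j\in(P_j,P_j^{1+\eta}]\text{ prime}\}\subset\mathcal D^+(Q),
\end{equation}
where $r\le1/\upsilon$, and $P_1\ge\dots\ge P_r$ belong to the sequence $(Q^{\upsilon(1+\eta)^i})_{i\ge0}$. The combinatorial input is due to Pascadi.

\begin{proposition}[Factorization in the sieve support {\cite[Proposition 5.2]{Pa}}]\label{prop:factor}
Let $0<\delta'<10^{-5}$ and $x^{2\delta'}\le N\le x^{1/3+\delta'}$. Every $d\in\mathcal D^+(x^{3/5-50\delta'})$ factors as $d=d_1d_2d_3$ with
\[
d_1\le Nx^{-\delta'},\qquad N^2d_2d_3^2\le x^{1-\delta'},\qquad N^2d_2^5d_3^2\le x^{2-\delta'}.
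\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:large} in case $(ii)$]
Take $\delta'=\eps/50$, so that $x^{\delta'}=Z^{20}$. By Lemma~\ref{lem:reduce} with $N_0=Z^{40}$, it suffices to prove \eqref{eq:typeII} for the indicator of \eqref{eq:box}, when $Z^{40}\le N\le x^{1/3}$.

Any two of the intervals in \eqref{eq:box} are equal or disjoint. So each element of the set comes from exactly one tuple with $p_1\ge\dots\ge p_r$. Restrict each $p_j$ to a dyadic range, which gives $(\log x)^{O(r)}$ boxes. In each box that contains such a tuple, choose one and apply Proposition~\ref{prop:factor} to its product $d$. The factorization $d=d_1d_2d_3$ comes from a partition of $\{1,\dots,r\}$ into three sets. For every tuple in the box, the products $q_i$ over these sets satisfy $q_i\le Q_i:=2^rd_i$. Since $2^{7r}\le Z^4$ for large $x$, the $Q_i$ obey \eqref{eq:ranges}.

Finally, we separate the conditions $p_j\ge p_{j+1}$ using
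\[
\one_{p\ge p'}=\int_0^1e^{2\pi i\theta(p-p')}\sum_{0\le u\le x}e^{-2\pi i\theta u}\,d\theta,
\]
at a cost of $O(\log x)$ for each. The weight becomes a convolution of three sequences which are $\lea1$ and supported on $q_i\le Q_i$. Proposition~\ref{prop:conv} now gives \eqref{eq:typeII}. This completes the proofs of Theorems~\ref{thm:large} and~\ref{thm:main}.
\end{proof}

\end{document}
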